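\documentclass[aps,amssymb,showkeys]{revtex4}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bu}{\boldsymbol{u}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}

\title{A short proof of the Flores--Kleban theorem on null-state partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This article concerns the solution space $\mathcal{S}_N$ of the $2N$ null-state equations and three conformal Ward identities of multiple Schramm-L\"owner evolution (SLE$_\kappa$). For every $\kappa\in(0,8)$, S.\ Flores and P.\ Kleban showed that its dimension is the Catalan number $C_N$, that its elements are Coulomb gas solutions, and that $C_N$ iterated boundary limits form a basis for its dual. They also found the exact set of $\kappa$ for which their $C_N$ contour integrals form a basis. Their proof occupies three articles.

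We give a short, self-contained proof of the whole theorem. Like a recent computation of the dimension by M.\ Chen, C.\ Huang, and H.\ Wu, it passes through a Knizhnik-Zamolodchikov system. The main new step shows that a solution of that system with vanishing boundary limits is an entire function of one of its points, and is then zero by Liouville's theorem. No Green function estimates, no meander determinant formula, and no formula for the rank of the meander matrix are needed.
\end{abstract}

\keywords{Schramm-L\"owner evolution, Coulomb gas formalism, Knizhnik-Zamolodchikov equations}
\maketitle

\section{Introduction}\label{intro}

This article gives a new proof of theorem 8 of \cite{fk3}, due to S.\ Flores and P.\ Kleban. We first state the problem, then review earlier work, and then describe the proof.

Fix $\kappa\in(0,8)$ and $N\geq1$, and put
\be\label{params} b:=\frac{4}{\kappa}>\frac12,\qquad h:=\frac{6-\kappa}{2\kappa}=\frac{3b}{4}-\frac12,\qquad n:=-2\cos\pi b,\qquad \lambda_N:=1-(N+1)b.\ee
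The system under study consists of the null-state equations
\be\label{null}\mathcal{D}_jF:=\Bigg[\frac1b\,\partial_j^2+\sum_{k\neq j}\left(\frac{\partial_k}{x_k-x_j}-\frac{h}{(x_k-x_j)^2}\right)\Bigg]F=0,\qquad 1\leq j\leq 2N,\ee
and the Ward identities
\be\label{ward}\sum_k\partial_kF=0,\qquad\sum_k(x_k\partial_k+h)F=0,\qquad\sum_k(x_k^2\partial_k+2hx_k)F=0,\ee
on $\Omega_0:=\{\bx\in\mathbb{R}^{2N}\,|\,x_1<\dots<x_{2N}\}$. The space $\mathcal{S}_N$ consists of the real classical solutions that satisfy, for some $C,p>0$,
\be\label{bound}|F(\bx)|\leq C\prod_{j<k}\max\big\{x_k-x_j,\,(x_k-x_j)^{-1}\big\}^p.\ee

A \emph{connectivity} is a pairing of the $2N$ points by disjoint arcs in the upper half-plane. There are $C_N=\binom{2N}{N}/(N+1)$ of them. To \emph{collapse} two neighboring points is to take the limit
\be\label{limit}\ell_iF:=\lim_{x_{i+1}\downarrow x_i}(x_{i+1}-x_i)^{2h}F,\ee
which turns out to depend only on the other $2N-2$ points. For a connectivity $\varsigma$, we let $[\mathscr{L}_\varsigma]F$ be the number obtained by collapsing its arcs one at a time, each after those nested inside it. We put $v(F)_\varsigma:=[\mathscr{L}_\varsigma]F$. We prove below that these limits exist and do not depend on the order. (Ref.\ \cite{fk1} also allows the two outermost points to be joined through infinity. That gives other representatives of the same functionals, and we do not need them.)

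We have three goals, which theorem \ref{main} states in full:
\begin{enumerate}
\item\label{goal1} Show that $\dim\mathcal{S}_N=C_N$.
\item\label{goal2} Show that $v$ is an isomorphism, so that the $[\mathscr{L}_\varsigma]$ form a basis for $\mathcal{S}_N^*$.
\item\label{goal3} Show that $\mathcal{S}_N$ has a basis of real Coulomb gas solutions, and decide when the explicit set $\mathcal{B}_N$ of definition \ref{CGdef} is a basis.
\end{enumerate}

The original proof has three parts. Ref.\ \cite{fk1} constructs the limits (\ref{limit}) from the bound (\ref{bound}). Ref.\ \cite{fk2} uses elliptic estimates and Green functions to show that a solution with vanishing limits is zero, so $v$ is injective. Ref.\ \cite{fk3} computes $v(\mathcal{B}_N)$ by contour deformations and recognizes the meander matrix, crediting J.\ Simmons for the cases $N\leq3$. It then invokes the determinant \cite{dgg} and the rank of that matrix. Later articles construct the solutions dual to the $[\mathscr{L}_\varsigma]$ with quantum groups \cite{kp}, with probability \cite{pw}, or with other Coulomb gas integrals \cite{flpw}. To our knowledge, the later works that need the injectivity of $v$ quote it from \cite{fk1,fk2}.

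The closest earlier work is that of M.\ Chen, C.\ Huang, and H.\ Wu \cite{chw}, which builds on \cite{hw}. By a triangular change of derivative coordinates, they turn (\ref{null}) into a first-order system of Knizhnik-Zamolodchikov (KZ) type \cite{kz}, and they analyze the Ward identities with $\mathfrak{sl}_2$. Among other results, they reach goal \ref{goal1} without assuming (\ref{bound}) or the third Ward identity. This way of finding the dimension is theirs, and lemma \ref{upper} is a variant of it. The dimension alone gives neither goal \ref{goal2} nor goal \ref{goal3}.

The present proof reaches all three goals and uses no lemma of \cite{fk1,fk2,fk3,chw}. It is shorter for the following reasons. The uniqueness theorem needed from \cite{fk2} becomes an application of Liouville's theorem (lemma \ref{liouville}). A dimension count shows that the last equation of (\ref{null}), the hard one to verify for the Coulomb gas integrals, follows from the rest of the system. One approximate identity gives the limits of these integrals, and their reality then needs no separate proof. Finally, the KZ system supplies a basis that is analytic in $\kappa$, so the exceptional values of $\kappa$ need no rank computation.

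Several other ingredients are borrowed. Passing from second-order equations to a KZ system is the correspondence of A.\ Matsuo and I.\ Cherednik \cite{matsuo,cher}, and we carry it out with the operators of C.\ Dunkl \cite{dunkl}. The substitution $\bz=\bx$ in lemma \ref{reduction} is due to P.\ Furlan, A.\ Ganchev, R.\ Paunov, and V.\ Petkova \cite{fgpp}. The total derivative in lemma \ref{CGlem} is the usual screening argument \cite{df,dub}. Direct estimates for collapse limits of related integrals appear in \cite{fpw,flpw}. Lemma \ref{singular} is known \cite{dgg}, and we prove it with the height representation of loop weights \cite{pasq}. Apart from textbook facts on differential equations and the beta integral, the only result that we quote is the commutativity of Dunkl's operators.

Section \ref{CGsect} defines the Coulomb gas solutions. Section \ref{KZsect} reaches goals \ref{goal1} and \ref{goal2}. Section \ref{basissect} reaches goal \ref{goal3}, using one limit that appendix \ref{app} computes.

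\section{The Coulomb gas solutions}\label{CGsect}

With the conjugate charge at $x_{2N}$, the Coulomb gas integrand is
\be\label{Phi}\Phi_N:=\prod_{j<k<2N}(x_k-x_j)^{b/2}\prod_{k<2N}(x_{2N}-x_k)^{-2h}\prod_{m=1}^{N-1}\Bigg[(x_{2N}-u_m)^{4h}\prod_{k<2N}(x_k-u_m)^{-b}\Bigg]\prod_{p<q}(u_p-u_q)^{2b}.\ee
Given a connectivity $\vartheta$, we draw its $N-1$ arcs that do not end at $x_{2N}$ as disjoint paths $\gamma_1,\dots,\gamma_{N-1}$, oriented from left to right. Each path begins and ends with a short real segment lying between its endpoints, and otherwise runs in the open upper half-plane. We say that $u_m\in\gamma_m$ is \emph{at rest} if it lies on one of these two segments.

We fix the phase of $\Phi_N$ by making it positive when each $u_m$ is on its initial segment, which agrees with the convention of \cite{fk3}. On its way to its final segment, $u_m$ passes over whole paths $\gamma_p$ only, and each of these carries the total exponent $-b-b+2b=0$. Hence
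\be\label{positive}\Phi_N>0\quad\text{whenever all of the $u_m$ are at rest.}\ee
We write $\oint_{\gamma_m}$ for integration around the Pochhammer contour that follows $\gamma_m$ and entwines its endpoints, normalized so that $\oint_{\gamma_m}=4\sin^2(\pi b)\int_{\gamma_m}$ if $\text{Re}\,b<1$.

\begin{defn}\label{CGdef}
Let $\mathcal{J}_\vartheta:=\oint_{\gamma_1}\dotsm\oint_{\gamma_{N-1}}\Phi_N\,{\rm d}\bu$. The \emph{Temperley-Lieb set} $\mathcal{B}_N$ consists of the $C_N$ functions
\be\label{Fdef}\mathcal{F}_\vartheta:=\frac{n\,\mathcal{J}_\vartheta}{(4I\sin^2\pi b)^{N-1}},\qquad I:=\frac{\Gamma(1-b)^2}{n\,\Gamma(2-2b)}=\frac{\Gamma(1-b)\Gamma(2b-1)}{\Gamma(b)}.\ee
A \emph{Coulomb gas solution} is the value at $\varkappa=\kappa$ of a function
\be\label{CGsol}(\varkappa-\kappa)^{-m}\sum_\vartheta a_\vartheta(\varkappa)\mathcal{J}_\vartheta(\varkappa)\ee
that extends analytically to that point. Here $m\geq0$ is an integer and the $a_\vartheta$ are analytic for $\text{Re}\,\varkappa>0$.
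\end{defn}

The set $\mathcal{B}_N$ is that of \cite{fk3}. The definition of a Coulomb gas solution there admits further integrals, so our narrower one only strengthens theorem \ref{main}.

It is convenient to work in a space that appears to be larger than $\mathcal{S}_N$. We let $\mathcal{T}_N$ be the space of complex classical solutions of (\ref{ward}) and of the equations (\ref{null}) with $j<2N$, with no growth condition. In any number of variables, the product $\Delta(\bx):=\prod_{j<k}(x_k-x_j)$ satisfies $\mathcal{D}_j\Delta^{b/2}=0$ by direct differentiation. Therefore
\be\label{gauge}b\,\mathcal{D}_j(\Delta^{b/2}G)=\Delta^{b/2}\mathcal{E}_jG,\qquad\mathcal{E}_j:=\partial_j^2+b\sum_{k\neq j}\frac{\partial_j-\partial_k}{x_j-x_k}.\ee
The next lemma sends $x_{2N}$ to infinity.

\begin{lem}\label{coords}
Let $w_k:=1/(x_{2N}-x_k)$ for $k<2N$. Then $F\in\mathcal{T}_N$ if and only if $F=\Delta(\bw)^{b/2}G(\bw)\prod_kw_k^{2h}$, where $G$ is a function on $\{0<w_1<\dots<w_{2N-1}\}$ that satisfies, in these $2N-1$ variables,
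\be\label{Gsystem}\mathcal{E}_jG=0\quad\text{for all $j$},\qquad\sum_k\partial_kG=0,\qquad\sum_kw_k\partial_kG=(N-1)\lambda_NG.\ee
\end{lem}

\begin{proof}
The first Ward identity says that $F=\tilde F(\bw)\prod_kw_k^{2h}$ for some $\tilde F$. A translation preserves each $\mathcal{D}_j$ and changes each Ward operator by a combination of the preceding ones, so it suffices to impose the other equations at $x_{2N}=0$. There $x_k=-1/w_k$ and $\partial_{x_{2N}}=-\sum_{k<2N}\partial_{x_k}$, and $\partial_{x_k}$ acts on $\tilde F$ as $w_k^2\partial_k+2hw_k$. The second and third Ward operators become $-\mathcal{W}$ and $\mathcal{W}'$, where
\be \mathcal{W}:=\sum_kw_k\partial_k+2(N-1)h,\qquad \mathcal{W}':=\sum_k\partial_k.\ee
In $\mathcal{D}_j$, the terms that contain $x_k$ or $\partial_{x_k}$ for a given $k\neq j,2N$ become
\be w_j^4\left(\frac{\partial_k}{w_k-w_j}-\frac{h}{(w_k-w_j)^2}\right)+w_j^2\big[(w_j+w_k)\partial_k+h\big],\ee
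and the remaining terms become $b^{-1}w_j^4\partial_j^2+2w_j^3\partial_j$. Thus $\mathcal{D}_j$ becomes $w_j^4\mathcal{D}_j+w_j^3\mathcal{W}'+w_j^2\mathcal{W}$. Now put $\tilde F=\Delta^{b/2}G$ and use (\ref{gauge}).
\end{proof}

\begin{lem}\label{CGlem}
Each $\mathcal{F}_\vartheta$ is analytic in $b$ for $\text{Re}\,b>1/2$, and it belongs to $\mathcal{T}_N$ for real $b>1/2$.
\end{lem}

\begin{proof}
For each $m$, give the two factors of (\ref{Phi}) that join $u_m$ to its own endpoints a separate exponent $-b_m$. The integral is entire in $b,b_1,\dots,b_{N-1}$. It vanishes if some $b_m$ is an integer, because the integrand is then single-valued in $u_m$ near $\gamma_m$ and the Pochhammer contour has zero winding numbers. So it is divisible by $\prod_m\sin\pi b_m$, and $\mathcal{J}_\vartheta/\sin^{N-1}\pi b$ is entire. Since $I\sin\pi b=\pi\Gamma(2b-1)/\Gamma(b)^2$ has no zero or pole for $\text{Re}\,b>1/2$, the first claim follows.

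Taking $1/(x_{2N}-u_m)$ as new integration variables, again called $u_m$, puts $\mathcal{J}_\vartheta$ in the form of lemma \ref{coords}, with
\be G=\oint\dotsm\oint\Psi\,{\rm d}\bu,\qquad\Psi:=\prod_{k,m}(w_k-u_m)^{-b}\prod_{p<q}(u_p-u_q)^{2b}.\ee
This $G$ is translation invariant and homogeneous of degree $(N-1)\lambda_N$. With $r_m:=1/(w_j-u_m)$, we also have
\be\mathcal{E}_j\Psi=\Bigg[b\sum_mr_m^2+b^2\Big(\sum_mr_m\Big)^2+b^2\sum_{k\neq j}\sum_m\frac{r_m}{w_k-u_m}\Bigg]\Psi=b\sum_m\partial_{u_m}(r_m\Psi),\ee
where the second equality uses $r_p-r_q=(u_p-u_q)r_pr_q$. The contours are closed, so $\mathcal{E}_jG=0$. This proves the second claim for non-integer $b$, and the integer case follows by analyticity.
\end{proof}

\section{The Knizhnik-Zamolodchikov solutions and their limits}\label{KZsect}

Consider the complex polynomials in $z_1,\dots,z_M$ of degree at most one in each variable, with the monomials $z_S:=\prod_{j\in S}z_j$ as an orthonormal basis. Let $P_{jk}$ exchange $z_j$ and $z_k$. The operators $L:=\sum_j\partial_{z_j}$ and $R:=\sum_j(z_j-z_j^2\partial_{z_j})$ are adjoint to each other and commute with every $P_{jk}$. Applying both sides to $z_S$ shows that, in degree $m$,
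\be\label{sl2}LR-RL=M-2m,\qquad\sum_{j<k}(1-P_{jk})=m(M-m+1)-RL.\ee
Let $H_{M,m}$ be the kernel of $L$ in degree $m$. The first identity gives $|Rp|^2=|Lp|^2+(M-2m)|p|^2$, so $H_{M,m}=0$ if $2m>M$. If $2m\leq M$, then it shows that $R$ is injective in degree $m-1$, so $\dim H_{M,m}=\binom Mm-\binom M{m-1}$. In particular, $H_{2N-1,N-1}$ and $V_N:=H_{2N,N}$ both have dimension $C_N$, and $R$ vanishes on $V_N$.

\begin{lem}\label{upper}
Suppose that $\kappa\in(0,8)$. Then $\dim\mathcal{T}_N\leq C_N$.
\end{lem}

\begin{proof}
Let $M=2N-1$, and let $G$ satisfy (\ref{Gsystem}). It is smooth because $\sum_j\mathcal{E}_j$ is elliptic. We extend it to a symmetric function of $M$ distinct positive variables. With $s_{jk}$ exchanging $w_j$ and $w_k$, Dunkl's theorem \cite{dunkl} says that the operators
\be T_j:=\partial_j+b\sum_{k\neq j}\frac{1}{w_j-w_k}(1-s_{jk})\ee
commute with one another. (This identity passes from polynomials to smooth functions, since a polynomial can match any finite jets at finitely many points.) Because $G$ is symmetric, $T_jG=\partial_jG$ and $T_j^2G=\mathcal{E}_jG=0$. Hence the polynomial $p(\bw;\bz):=\prod_j(1+z_jT_j)\,G(\bw)$ satisfies
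\be\label{firstorder}T_jp=\partial_{z_j}p,\qquad s_{jk}p=P_{jk}p.\ee
Together these form a linear first-order system for $p$ on the chamber $0<w_1<\dots<w_M$. So if $G\neq0$, then $p$ is nonzero at a fixed point $\bw^0$ of the chamber. Let $m$ be its degree in $\bz$ at that point, and write $p_m$ for the part of $p$ of degree $m$.

The operator $\sum_jT_j=\sum_j\partial_j$ annihilates $G$, and therefore $p$. Thus $Lp=0$, so $p_m(\bw^0)\in H_{M,m}$ and $m\leq N-1$. Next, we apply the identity
\be\sum_jw_jT_j=\sum_jw_j\partial_j+b\sum_{j<k}(1-s_{jk})\ee
to $p$ and take the part of degree $m$ at $\bw^0$. The left side gives $\sum_jw_j\partial_{z_j}p_{m+1}=0$. On the right side, $p_m$ is homogeneous of degree $(N-1)\lambda_N-m$ in $\bw$. So (\ref{sl2}) gives
\be0=(N-1)\lambda_N-m+bm(2N-m)=(N-1-m)\big[1-(N+1-m)b\big].\ee
The last factor is negative because $b>1/2$, so $m=N-1$. Hence the linear map $G\mapsto p_{N-1}(\bw^0)\in H_{2N-1,N-1}$ is injective.
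\end{proof}

Now we construct solutions. We let $\mathcal{K}_N$ be the space of functions $Y:\Omega_0\rightarrow V_N$ that satisfy the KZ system
\be\label{KZ}\partial_jY=-b\sum_{k\neq j}\frac{1-P_{jk}}{x_j-x_k}\,Y,\qquad1\leq j\leq2N,\ee
and we put $\mathcal{K}_0:=\mathbb{C}$. The system is integrable because $P_{jk}$ commutes with $P_{jl}+P_{kl}$ and with the transpositions disjoint from it. Since $\Omega_0$ is convex, each vector of $V_N$ is the value at $\bx^0:=(1,2,\dots,2N)$ of exactly one solution, and this solution is entire in $b$. Thus $\dim\mathcal{K}_N=C_N$. Writing $Y=Y(\bx;\bz)$, we put
\be G_Y(\bx):=Y(\bx;\bx),\qquad F_Y:=\Delta^{b/2}G_Y.\ee
In the next two lemmas, $b$ may be any complex number with $\text{Re}\,b>1/2$.

\begin{lem}\label{reduction}
If $Y\in\mathcal{K}_N$, then $F_Y$ satisfies (\ref{null}), (\ref{ward}), and (\ref{bound}). Moreover,
\be\label{gradient}\partial_jG_Y=\lambda_NG_j,\qquad G_j:=\partial_{z_j}Y\big|_{\bz=\bx}.\ee
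\end{lem}

\begin{proof}
Checking on $1$, $z_j$, $z_k$, and $z_jz_k$ shows that
\be1-P_{jk}=(z_j-z_k)Q_{jk},\qquad Q_{jk}:=\partial_{z_j}-\partial_{z_k}+(z_j-z_k)\partial_{z_j}\partial_{z_k},\ee
and that $Q_{jk}Y$ contains neither $z_j$ nor $z_k$. Since $LY=0$ and $\partial_{z_j}Y$ has degree $N-1$, we have $\sum_{k\neq j}Q_{jk}Y=(N+1)\partial_{z_j}Y$. The chain rule and (\ref{KZ}) now give (\ref{gradient}). Similarly, using $\partial_{z_j}^2Y=0$ and $\partial_{z_j}LY=0$, we find
\be\partial_jG_j=-b\sum_{k\neq j}\frac{Q_{jk}Y|_{\bz=\bx}}{x_j-x_k}=-b\sum_{k\neq j}\frac{G_j-G_k}{x_j-x_k}.\ee
Multiplied by $\lambda_N$, this is $\mathcal{E}_jG_Y=0$, so (\ref{null}) holds by (\ref{gauge}).

Because $LY=RY=0$ and $Y$ has degree $N$, (\ref{gradient}) shows that for $m=0,1,2$, the operator $\sum_jx_j^m\partial_j$ multiplies $G_Y$ by $\lambda_N$ times $0$, $N$, $\sum_jx_j$ respectively. It multiplies $\Delta^{b/2}$ by $(2N-1)b/2$ times the same quantities. Since $\lambda_N+(2N-1)b/2=-2h$, we obtain (\ref{ward}).

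Finally, each difference $x_k-x_j$ is monotone along the segment from $\bx^0$ to $\bx$. Gr\"onwall's inequality for (\ref{KZ}) therefore gives
\be|Y(\bx)|\leq|Y(\bx^0)|\exp\Bigg(2|b|\sum_{j<k}\left|\log\frac{x_k-x_j}{k-j}\right|\Bigg).\ee
As $LY=0$, the polynomial $Y$ depends only on the differences of the $z_j$, and (\ref{bound}) follows.
\end{proof}

\begin{lem}\label{collapse}
Let $Y\in\mathcal{K}_N$, $1\leq i<2N$, and $s:=x_{i+1}-x_i$. There is a $Y^{(i)}\in\mathcal{K}_{N-1}$, in the variables with indices other than $i$ and $i+1$, such that as $s\downarrow0$,
\be\label{Yasymp}s^{2b}Y=(z_{i+1}-z_i)\prod_{k\neq i,i+1}|x_k-x_i|^{-b}\;Y^{(i)}+O(s),\ee
locally uniformly in $x_i$ and the other points. Furthermore,
\be\label{Fasymp}\ell_iF_Y=\frac{\lambda_N}{1-2b}\,F_{Y^{(i)}}.\ee
The number $[\mathscr{L}_\varsigma]F_Y$ does not depend on the order of the collapses, and it is analytic in $b$ if $Y$ is.
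\end{lem}

\begin{proof}
Let $\Pi$ be the orthogonal projection $(1-P_{i,i+1})/2$. Equation (\ref{KZ}) with $j=i+1$ has the form
\be\label{ode}\partial_sY=\Big(-\frac{2b}{s}\,\Pi+B(s)\Big)Y,\ee
with $B$ analytic at $s=0$. So $W:=s^{2b}Y$ satisfies $\partial_sW=(2b(1-\Pi)/s+B)W$. Hence $\partial_s|W|^2\geq-2\|B\|\,|W|^2$, and $W$ is bounded as $s\downarrow0$. It follows that $\partial_s\Pi W=O(1)$ and $\partial_s(1-\Pi)Y=O(|s^{-2b}|)$. Integrating these from a fixed $s_0>0$, with $\text{Re}\,2b>1$, gives $W=W_0+O(s)$ for some $W_0=\Pi W_0$. The implied constant is controlled by $s_0$, $|W(s_0)|$, and a bound on $B$, locally uniformly in $b$.

Being antisymmetric in $z_i$ and $z_{i+1}$, the polynomial $W_0$ is $z_{i+1}-z_i$ times an element of $V_{N-1}$, so (\ref{Yasymp}) defines $Y^{(i)}$. For $k\neq i,i+1$ we have $(P_{ki}+P_{k,i+1})W_0=W_0$, as one checks on $z_{i+1}-z_i$ and $(z_{i+1}-z_i)z_k$. The equations that (\ref{KZ}) gives for $(\partial_i+\partial_{i+1})W$ and $\partial_kW$ have coefficients that are regular at $s=0$. They therefore pass to the limit and give
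\be\partial_iW_0=-b\sum_{k\neq i,i+1}\frac{W_0}{x_i-x_k},\qquad\partial_kW_0=-\frac{b\,W_0}{x_k-x_i}-b\sum_{l\neq i,i+1,k}\frac{1-P_{kl}}{x_k-x_l}\,W_0.\ee
These say that $Y^{(i)}$ is independent of $x_i$ and belongs to $\mathcal{K}_{N-1}$.

By (\ref{gradient}) and (\ref{Yasymp}),
\be\partial_sG_Y=\lambda_Ns^{-2b}\Bigg[\prod_{k\neq i,i+1}|x_k-x_i|^{-b}\;G_{Y^{(i)}}+O(s)\Bigg].\ee
Integrating in $s$ and multiplying by $s^{2h}\Delta^{b/2}$ gives (\ref{Fasymp}), because $2h+b/2=2b-1$. Analyticity in $b$ survives each collapse because the convergence is locally uniform.

Lastly, let $s'$ be the gap between two neighboring points other than $x_i$ and $x_{i+1}$. Both $B$ and $(s')^{2b}W(s_0)$ stay bounded as $s'\downarrow0$. So $(ss')^{2b}Y$ converges as $s\downarrow0$ uniformly in small $s'$, and the two collapses commute. Any two admissible orders for the arcs of $\varsigma$ differ by a sequence of such exchanges.
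\end{proof}

The next lemma takes the place of \cite{fk2}. The idea is to let one point travel along the whole real axis, through all of the others.

\begin{lem}\label{liouville}
Suppose that $\kappa\in(0,8)$ and $Y\in\mathcal{K}_N$. If $Y^{(i)}=0$ for all $1\leq i<2N$, then $Y=0$.
\end{lem}

\begin{proof}
We extend $Y$ to all configurations of distinct real points by requiring invariance under simultaneous permutations of $\bx$ and $\bz$. The extension still satisfies (\ref{KZ}). We fix $x_2<\dots<x_{2N}$ and put $f(t):=Y(t,x_2,\dots,x_{2N})$, so that
\be\label{fuchs}f'(t)=-b\sum_{k\geq2}\frac{1-P_{1k}}{t-x_k}\,f(t),\qquad t\in\mathbb{R}\setminus\{x_2,\dots,x_{2N}\}.\ee
Near $x_k$, this equation has the form (\ref{ode}), with $s=t-x_k$ and $\Pi=(1-P_{1k})/2$. Let $r$ be the rank of $\Pi$ on $V_N$. On either side of $x_k$, every solution is $O(|s|^{-2b})$ by the first step in the proof of lemma \ref{collapse}, and $f=o(|s|^{-2b})$ by hypothesis.

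The matrix $m+2b\Pi$ is invertible for $m=1,2,\ldots$. So the power series method \cite[chapter 4]{cl} shows that each vector of $\ker\Pi$ is the value at $s=0$ of exactly one solution analytic there. On either side of $x_k$, the function $f$ must be one of these solutions. If it were not, then we could form a fundamental system from $C_N-r$ analytic solutions, $f$, and $r-1$ others. Its Wronskian would be $o(|s|^{-2br})$, whereas Abel's formula shows that it is comparable to $|s|^{-2br}$.

Thus both one-sided limits of $f$ at $x_k$ exist and are fixed by $P_{1k}$. By symmetry, $P_{1k}f(x_k-s)$ is the value of $Y$ with its first point at $x_k$ and its $k$th point at $x_k-s$. Shifting both points by $s$ gives $f(x_k+s)$, and the equation for $(\partial_1+\partial_k)Y$ has bounded coefficients along the way. Hence
\be f(x_k+s)=(1+O(s))\,P_{1k}f(x_k-s),\ee
and the two limits agree. So $f$ is the same analytic solution on both sides of $x_k$.

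We have shown that $f$ is analytic along the real axis. Equation (\ref{fuchs}) continues it to both half-planes, so it is entire. The same equation gives $|f'(t)|\leq C|f(t)|/|t|$ for large $|t|$. Hence $f$ has polynomial growth, and it is a polynomial by Liouville's theorem. Suppose that it has degree $d\geq0$ and leading coefficient $p\neq0$. Comparing leading terms in (\ref{fuchs}) and taking the inner product with $p$ gives
\be d\,|p|^2+\frac b2\sum_{k\geq2}|(1-P_{1k})p|^2=0.\ee
So $p$ is fixed by every $P_{1k}$, and hence by every permutation. But (\ref{sl2}) says that $\sum_{j<k}(1-P_{jk})=N(N+1)$ on $V_N$, a contradiction. Therefore $f=0$, and so $Y=0$.
\end{proof}

\begin{cor}\label{iso}
Suppose that $\kappa\in(0,8)$. Then the maps $Y\mapsto F_Y$ from $\mathcal{K}_N$ to $\mathcal{T}_N$ and $v$ from $\mathcal{T}_N$ to $\mathbb{C}^{C_N}$ are isomorphisms, and $\mathcal{T}_N$ is the complexification of $\mathcal{S}_N$.
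\end{cor}

\begin{proof}
We show by induction that $v(F_Y)=0$ implies $Y=0$, the case $N=0$ being trivial. Every component of $v(\ell_iF_Y)$ is a component of $v(F_Y)$. Since $\lambda_N\neq0$, (\ref{Fasymp}) and the induction hypothesis give $Y^{(i)}=0$ for all $i$. Then $Y=0$ by lemma \ref{liouville}.

Thus the $F_Y$ form a subspace of $\mathcal{T}_N$ of dimension $C_N$ on which $v$ is injective. By lemma \ref{upper}, it is all of $\mathcal{T}_N$. By lemma \ref{reduction}, the real and imaginary parts of its elements lie in $\mathcal{S}_N$, and clearly $\mathcal{S}_N\subset\mathcal{T}_N$.
\end{proof}

\section{Bases for $\mathcal{S}_N$ and the meander matrix}\label{basissect}

We fix a real basis of $V_N$, and we let $F_1,\dots,F_{C_N}$ be the functions $F_Y$ for which $Y(\bx^0)$ runs through this basis. They are entire in $b$, and by corollary \ref{iso} they form a basis for $\mathcal{S}_N$ for every real $b>1/2$. By lemma \ref{CGlem}, we may write
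\be\label{change}\mathcal{F}_\vartheta=\sum_\alpha A_{\vartheta,\alpha}(b)F_\alpha.\ee
The matrix $A$ is analytic near each real $b_0>1/2$. To see this, choose $C_N$ points of $\Omega_0$ at which the matrix of values of the $F_\alpha$ is invertible for $b=b_0$, evaluate (\ref{change}) there, and use Cramer's rule.

Let $l_{\varsigma,\vartheta}$ be the number of loops formed by drawing $\varsigma$ above the real axis and the reflection of $\vartheta$ below it. The \emph{meander matrix} is $\mathcal{M}_N:=(n^{l_{\varsigma,\vartheta}})$.

\begin{lem}\label{meander}
Suppose that $\kappa\in(0,8)$. Then $[\mathscr{L}_\varsigma]\mathcal{F}_\vartheta=n^{l_{\varsigma,\vartheta}}$ for all $\varsigma$ and $\vartheta$, and $\mathcal{B}_N\subset\mathcal{S}_N$.
\end{lem}

\begin{proof}
By (\ref{change}) and lemma \ref{collapse}, both sides of the formula are analytic in $b\in(1/2,\infty)$, so we may assume that $b<1$. If $N=1$, then $\mathcal{F}_\vartheta=n(x_2-x_1)^{-2h}$ and the formula holds. If $N>1$, then $\varsigma$ has an arc that joins $x_i$ and $x_{i+1}$ for some $i\leq2N-2$. Let $\vartheta'$ be the connectivity obtained from $\vartheta$ by deleting these two points and, if they are not paired with each other, joining their partners. Appendix \ref{app} shows that
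\be\label{rule}\ell_i\mathcal{F}_\vartheta=\begin{cases}n\,\mathcal{F}_{\vartheta'},&\text{if $\vartheta$ pairs $x_i$ with $x_{i+1}$},\\ \mathcal{F}_{\vartheta'},&\text{otherwise}.\end{cases}\ee
The deletion removes one loop in the first case and none in the second, so the formula follows by induction.

Because $v(\mathcal{F}_\vartheta)$ is real, $v$ annihilates the imaginary part of $\mathcal{F}_\vartheta$. By corollary \ref{iso}, that part is zero and $\mathcal{F}_\vartheta\in\mathcal{S}_N$.
\end{proof}

\begin{defn}
As in \cite{fk3}, $\kappa$ is an \emph{exceptional speed} if $\kappa=4q/q'$ for coprime positive integers $q$ and $q'$ with $q>1$.
\end{defn}

\begin{lem}\label{singular}
The matrix $\mathcal{M}_N$ is singular if and only if $\kappa$ is an exceptional speed with $q\leq N+1$.
\end{lem}

\begin{proof}
Define $\mu_{-1}=0$, $\mu_0=1$, and $\mu_{k-1}+\mu_{k+1}=n\mu_k$. Then $\mu_k=(-1)^k\sin((k+1)\pi b)/\sin\pi b$, which is $\pm(k+1)$ for integer $b$. Let $K\leq N$ be maximal such that $\mu_0,\dots,\mu_K$ are all nonzero. The stated condition on $\kappa$ is equivalent to $K<N$.

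Draw all arcs as semicircles, and fix square roots $\nu_k$ of $\mu_0,\dots,\mu_K$. A \emph{height sequence} $\eta$ labels the $2N+1$ intervals into which the points cut the real axis by elements of $\{0,\dots,K\}$, so that neighboring labels differ by one and both unbounded intervals have label zero. If $\eta$ is constant on the intervals that border each face of $\varsigma$, then let $E_{\eta,\varsigma}$ be the product over the arcs of $\varsigma$ of $\nu_{k'}/\nu_k$, where $k'$ is the height on the concave side of the arc and $k$ is that on the convex side. Otherwise, let $E_{\eta,\varsigma}=0$.

The sum $\sum_\eta E_{\eta,\varsigma}E_{\eta,\vartheta}$ runs over the assignments of heights to the faces of the loop diagram of $\varsigma$ and $\vartheta$. A simple loop turns through $2\pi$, so its semicircles that are concave toward its interior outnumber the others by two. A loop with height $k$ outside and $k'$ inside thus has weight $\mu_{k'}/\mu_k$. Summing over $k'=k\pm1$, innermost loops first, gives a factor of $n$ for each loop. The restriction $0\leq k'\leq K$ does no harm: $\mu_{-1}=0$, and either $\mu_{K+1}=0$, or else $K=N$ and there are too few loops to reach the height $K+1$. Hence $\mathcal{M}_N=E^{\mathsf T}E$.

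If $K<N$, then $E$ has fewer than $C_N$ rows, so $\mathcal{M}_N$ is singular. If $K=N$, then the height sequences are exactly the $C_N$ sequences $\eta^\varsigma$ that count the arcs of $\varsigma$ above each interval. We have $E_{\eta^\varsigma,\varsigma}\neq0$, and $E_{\eta,\varsigma}\neq0$ forces $\eta\leq\eta^\varsigma$ on every interval. So $E$ is triangular and invertible, and $\mathcal{M}_N$ is invertible too.
\end{proof}

We now have all five parts of theorem 8 of \cite{fk3}.

\begin{theorem}[Flores and Kleban]\label{main}
For every $\kappa\in(0,8)$ and $N\geq1$:
\begin{enumerate}
\item\label{it1} The set $\mathcal{B}_N$ fails to be a basis for $\mathcal{S}_N$ exactly when $\kappa$ is an exceptional speed with $q\leq N+1$.
\item\label{it2} The dimension of $\mathcal{S}_N$ is $C_N$.
\item\label{it3} There is a basis for $\mathcal{S}_N$ whose elements are all real-valued Coulomb gas solutions.
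\item\label{it4} The linear map $v:\mathcal{S}_N\rightarrow\mathbb{R}^{C_N}$ is an isomorphism.
\item\label{it5} The $C_N$ functionals $[\mathscr{L}_\varsigma]$ form a basis for $\mathcal{S}_N^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
Items \ref{it2} and \ref{it4} follow from corollary \ref{iso}. Item \ref{it5} restates item \ref{it4}, because the $[\mathscr{L}_\varsigma]$ are the components of $v$. By lemma \ref{meander}, $v$ sends $\mathcal{B}_N$ to the columns of $\mathcal{M}_N$, so lemma \ref{singular} gives item \ref{it1}.

For item \ref{it3}, we show that each element $F_\alpha$ of the real basis in (\ref{change}) is a Coulomb gas solution. By item \ref{it1}, $\det A$ is nonzero at irrational speeds, so $A^{-1}$ is meromorphic near the given speed. Hence, for $\varkappa$ near $\kappa$,
\be F_\alpha(\varkappa)=\sum_\vartheta c_\vartheta(\varkappa)\mathcal{J}_\vartheta(\varkappa)\ee
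with meromorphic coefficients $c_\vartheta$. We discard the terms of positive order from the Laurent series of each $c_\vartheta$ at $\kappa$. This changes the sum by an analytic function that vanishes at $\kappa$. What remains has the form (\ref{CGsol}) with polynomials $a_\vartheta$, is analytic at $\kappa$, and equals $F_\alpha(\kappa)$ there.
\end{proof}

\section{Summary}

We have proved the Flores--Kleban theorem (theorem \ref{main}) for all $\kappa\in(0,8)$ by identifying the complexification of $\mathcal{S}_N$ with the solution space of the KZ system (\ref{KZ}). Dunkl's operators bound the dimension (lemma \ref{upper}), and the substitution $\bz=\bx$ produces the solutions (lemma \ref{reduction}). Their limits are governed by an ordinary differential equation with a simple pole (lemma \ref{collapse}), and Liouville's theorem shows that these limits determine the solution (lemma \ref{liouville}). None of these steps distinguishes rational from irrational $\kappa$. Contour integrals and the meander matrix enter only for items \ref{it1} and \ref{it3}, whose statements involve the integrals. Corollary \ref{iso} also shows that one may drop from the definition of $\mathcal{S}_N$ both the last null-state equation and, as shown earlier in \cite{chw}, the bound (\ref{bound}).

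\appendix

\section{Coulomb gas integrals under the collapse of one interval}\label{app}

In this appendix, we prove (\ref{rule}) for $1/2<b<1$ and $i\leq2N-2$. In this range, all of the following integrals converge absolutely:
\be\mathcal{F}_\vartheta=nI^{1-N}\int_{\gamma_1}\dotsm\int_{\gamma_{N-1}}\Phi_N\,{\rm d}\bu,\qquad I=\int_0^\infty\frac{{\rm d}t}{[t(1+t)]^b},\qquad nI=\int_0^1\frac{{\rm d}t}{[t(1-t)]^b}.\ee
We fix $x_i$ and let $s:=x_{i+1}-x_i\downarrow0$. The paths do not depend on $s$, except for the length of a real segment that ends at $x_{i+1}$. The function
\be\rho_s(u):=s^{2b-1}|u-x_i|^{-b}|u-x_{i+1}|^{-b}\ee
has mass $nI$ on $(x_i,x_{i+1})$ and mass $I$ on each of $(-\infty,x_i)$ and $(x_{i+1},\infty)$. As $s\downarrow0$, these masses concentrate at $x_i$.

In (\ref{Phi}), the three exponents that couple $x_i$, $x_{i+1}$, and $u_m$ to any one other variable add up to zero. Also, $2h+b/2=2b-1$. Therefore, up to a locally constant phase,
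\be\label{absorb}s^{2h}\Phi_N=\rho_s(u_m)\,\Phi_{N-1}\,(1+o(1))\qquad\text{as $s\downarrow0$ and $u_m\rightarrow x_i$ along the real axis},\ee
where $\Phi_{N-1}$ is the integrand in the remaining variables. This holds uniformly while the other integration variables stay away from $x_i$. If all of them stay away from $x_i$, then the contribution to $s^{2h}\mathcal{F}_\vartheta$ is $O(s^{2b-1})$, which tends to zero. So in the limit, one variable is absorbed at $x_i$ and leaves behind the mass of $\rho_s$ on its path. There are three cases.

\begin{enumerate}
\item \textbf{Configuration:} $\vartheta$ pairs $x_i$ with $x_{i+1}$.

\noindent\textbf{Calculation:} We take $\gamma_1=[x_i,x_{i+1}]$. Then $u_1$ is absorbed with weight $nI$, and the phase in (\ref{absorb}) is one by (\ref{positive}).

\noindent\textbf{Result:} $\ell_i\mathcal{F}_\vartheta=n\mathcal{F}_{\vartheta'}$.

\item \textbf{Configuration:} One of $x_i$ and $x_{i+1}$ is paired with $x_{2N}$, and the other is an endpoint of $\gamma_1$.

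\noindent\textbf{Calculation:} No path passes over the partner of $x_{2N}$, so the end segment of $\gamma_1$ lies outside $(x_i,x_{i+1})$. Thus $u_1$ is absorbed at rest with weight $I$, and the phase is again one by (\ref{positive}). The other endpoint of $\gamma_1$ becomes the partner of $x_{2N}$.

\noindent\textbf{Result:} $\ell_i\mathcal{F}_\vartheta=\mathcal{F}_{\vartheta'}$.

\item \textbf{Configuration:} $x_i$ is an endpoint of $\gamma_1$, and $x_{i+1}$ is an endpoint of another path $\gamma_2$. By Cauchy's theorem, we may turn their end segments through the upper half-plane, if necessary, so that these segments are $[x_i-\delta,x_i]$ and $[x_{i+1},x_i+\delta]$ for a small fixed $\delta$. At most one of them needs turning, since otherwise the two arcs would cross. We suppose that the segment of $\gamma_2$ is not turned. The other situation is the same with the two paths exchanged.

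\noindent\textbf{Calculation:} First consider the region where $u_1=x_i-r$ and $u_2=x_{i+1}+t$ with $0<r,t<\epsilon$. Its contribution to $s^{2h}\mathcal{F}_\vartheta$ is at most a constant times
\be\int_0^\epsilon\!\!\int_0^\epsilon\frac{s^{2b-1}(r+s+t)^{2b}}{[r(r+s)\,t(t+s)]^b}\,{\rm d}r\,{\rm d}t\leq2^{1+2b}I\int_0^\epsilon\Big(1+\frac st\Big)^b{\rm d}t=O(\epsilon^{1-b}),\ee
uniformly in $s\leq1$. Here we used the symmetry in $r$ and $t$, and the bound $r+s+t\leq2(s+t)$ for $r\leq t$. Outside this region, at most one variable is near $x_i$, and (\ref{absorb}) applies. Sending $s\downarrow0$ and then $\epsilon\downarrow0$ leaves two terms. In one, $u_1$ is absorbed with weight $I$ and $u_2$ runs over $\gamma_2$. In the other, $u_2$ is absorbed with weight $I$ and $u_1$ runs over $\gamma_1$.

To compare their phases, we put $u_3,\dots,u_{N-1}$ at rest. While $u_1$ and $u_2$ lie on the two real segments next to $x_i$, the complex measure $\Phi_N\,{\rm d}u_1\,{\rm d}u_2$, orientations included, has constant phase. So the two terms give the measure $I|\Phi_{N-1}|\,|{\rm d}u|$ with the same phase on both sides of $x_i$. They therefore combine into $\theta I$ times the integral of $\Phi_{N-1}$ along the joined path $\gamma_1\cup\gamma_2$, oriented from left to right, for a constant phase $\theta$. Since $\Phi_{N-1}$ is regular at $x_i$, we may deform this path into the new arc of $\vartheta'$.

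To find $\theta$, we take the term in which $u_2$ is absorbed, and we put $u_1$ at rest at the far end of $\gamma_1$. Because $\gamma_2$ was not turned, it lies either to the right of $\gamma_1$ or beneath it. In the first situation, the far end of $\gamma_1$ is the left end of both $\gamma_1$ and the joined path. In the second, it is the right end of both. So the orientations agree there, and all variables are at rest for both $\vartheta$ and $\vartheta'$. By (\ref{positive}), $\theta=1$.

\noindent\textbf{Result:} $\ell_i\mathcal{F}_\vartheta=\mathcal{F}_{\vartheta'}$.
\end{enumerate}

\end{document}
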